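\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{examples}{Examples}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\title[Functions invariant under Zariski-dense subgroups]{A short proof of Winkelmann's theorem on holomorphic functions invariant under Zariski-dense subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a connected complex linear-algebraic group with commutator group $G'$. For a subgroup $\Gamma$, let $\cO(G)^\Gamma$ consist of the holomorphic functions with $f(x\gamma)=f(x)$ for all $x\in G$, $\gamma\in\Gamma$. Barth and Otte \cite{BO} showed that these functions are constant if $G$ is reductive and $\Gamma$ is Zariski-dense.

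Winkelmann \cite{W} asked whether it suffices that $G/G'$ be reductive. This condition is necessary: if it fails, $G$ has a non-trivial additive character $\tau$, and $e^{2\pi i\tau}$ is invariant under the Zariski-dense group $\tau^{-1}(\Z)$. The main result of \cite{W} is that the condition is sufficient in two cases:
\begin{itemize}
\item[a)] for solvable $G$;
\item[b)] when the semisimple elements are dense in $G'$.
\end{itemize}
There, case a) is deduced from the theorem of Huckleberry and E.~Oeljeklaus on holomorphically separable solvmanifolds \cite{HO}. Case b) uses the Tits alternative and Selberg's lemma, and both cases use \cite{BO}.

We will prove a) and b) without any of these four results. The function theory we need consists of Laurent series, the maximum principle on a strip, and Liouville's theorem. In b) one may moreover replace $G'$ by any member of the derived series of $G$. The question for arbitrary $G$ is not treated here.

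Apart from the basic theory of linear-algebraic groups \cite{B}, we quote two classical facts of group theory.
\begin{itemize}
\item \emph{Malcev's theorem} \cite[Ch.~II]{R}. Let $\Delta$ be a discrete subgroup of a simply connected nilpotent real Lie group. Then the additive group generated by $\log\Delta$ is a lattice in its real span $\mathfrak v$, the set $V=\exp\mathfrak v$ is a closed subgroup, and $V/\Delta$ is compact.
\item \emph{The Jordan--Schur theorem} \cite[\S36]{CR}. A subgroup of $GL_n(\C)$ all of whose elements have finite order has an abelian subgroup of finite index.
\end{itemize}

The main point in case a) is Lemma~\ref{strip}, a one-variable argument which takes the place of \cite{HO}. That eigenvalues off the unit circle obstruct the existence of invariant functions goes back to Loeb \cite{L} and also underlies \cite{HO}. Related arguments with analytic discs occur in \cite{CL}, \cite{OZ} and \cite{FG}. In case b) we keep Winkelmann's idea of looking for a semisimple element of infinite order, but we use it only to reduce to case a).

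Lie algebras are denoted by the corresponding gothic letters, and ``dense'' always means Zariski-dense.

\section{A reduction}

Let $\Gamma$ be dense in $G$ and fix $f\in\cO(G)^\Gamma$. We may enlarge $\Gamma$ to the full stabilizer
\[
\{g\in G: f(xg)=f(x)\text{ for all }x\in G\}.
\]
The connected algebraic subgroups contained in $\Gamma$ generate a connected algebraic subgroup $N\subset\Gamma$. It is normalized by $\Gamma$, hence by $G$. The function $f$ descends to $G/N$, where its stabilizer is $\Gamma/N$.

The hypotheses of Theorems~\ref{solv} and~\ref{ss} below pass to $G/N$, because the quotient map sends the derived series onto the derived series and semisimple elements to semisimple elements. In proving that $f$ is constant we may therefore assume:
\begin{itemize}
\item[$(*)$] \emph{$\Gamma$ is the full stabilizer of $f$, and it contains no algebraic subgroup of positive dimension.}
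\end{itemize}
The following lemma is the elementary torus case of \cite{BO}.

\begin{lemma}\label{torus}
If $(*)$ holds, then $\Gamma\cap T$ is finite for every algebraic torus $T\subset G$.
\end{lemma}

\begin{proof}
Fix $x\in G$ and expand $f(xt)=\sum_\chi c_\chi\,\chi(t)$ in a Laurent series on $T$. By uniqueness of the coefficients, every character $\chi$ with $c_\chi\neq0$ is trivial on $\Gamma\cap T$, hence on the Zariski closure $A$ of $\Gamma\cap T$. Thus $f(xa)=f(x)$ for $a\in A$. So $A\subset\Gamma$, and $A$ is finite by $(*)$.
\end{proof}

\section{The solvable case}

We begin with two lemmas, in which $\Gamma$ may be any subgroup of $G$.

\begin{lemma}\label{strip}
Let $X,Y\in\mathfrak g$ with $[Y,X]=X$. Assume that $\exp(\R Y)\exp(\R X)\subset C\Gamma$ for some compact set $C\subset G$.

Then every $f\in\cO(G)^\Gamma$ is invariant under $\exp(\C X)$.
\end{lemma}

\begin{proof}
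Fix $x\in G$. Let $I=\{\exp(isY):-\pi\le s\le\pi\}$, and let $M$ be the maximum of $|f|$ on $xIC$. Given $w\in\C$, write $w=re^{i\theta}$ with $r\in\R$ and $0\le\theta\le\pi$. Consider
\[
\varphi(z)=f\bigl(x\exp(wX)\exp(zY)\bigr)=f\bigl(x\exp(zY)\exp(e^{-z}wX)\bigr)
\]
on the strip $\theta-\pi\le\im z\le\theta$, which contains $0$.

In the first expression the argument of $f$ stays in $x\exp(wX)IC\Gamma$, so $\varphi$ is bounded on the strip. On the two boundary lines $e^{-z}w$ is real. There the argument in the second expression lies in $xIC\Gamma$, so $|\varphi|\le M$. The maximum principle for bounded functions on a strip now gives
\[
|f(x\exp(wX))|=|\varphi(0)|\le M.
\]
Since $M$ does not depend on $w$, Liouville's theorem shows that $f(x\exp(wX))=f(x)$.
\end{proof}

\begin{lemma}\label{eigen}
Let $V$ be a real Lie subgroup of $G$ with $V\subset C\Gamma$ for some compact set $C$. Assume that $\gamma\in\Gamma$ normalizes $V$ and that $\Ad\gamma|_{\mathfrak v}$ has an eigenvalue $\lambda\in\C$ with $|\lambda|\ne1$.

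Then there is a non-zero $X\in\mathfrak v$ such that every $f\in\cO(G)^\Gamma$ is invariant under $\exp(\C X)$.
\end{lemma}

\begin{proof}
The Zariski closure of $\gamma^\Z$ is commutative, hence of the form $F\times(\C^*)^p\times\C^q$ with $F$ finite. Polar coordinates give $\gamma=k\exp Y$, with $k$ in the compact group $K=F\times(S^1)^p$ and $Y\in\R^p\times\C^q$. In particular $\ad Y$ has only real eigenvalues.

On the $\lambda$-eigenspace of $\Ad\gamma$ in $\mathfrak g\otimes_\R\C$, the operator $e^{\ad Y}=\lambda\Ad k^{-1}$ is diagonalizable with eigenvalues of modulus $|\lambda|$. Hence $\ad Y$ acts there as the real scalar $a=\log|\lambda|\neq0$. Taking the real or imaginary part of a $\lambda$-eigenvector in $\mathfrak v\otimes_\R\C$, we obtain a non-zero $X\in\mathfrak v$ with $[Y,X]=aX$.

Since $\exp(nY)=k^{-n}\gamma^n$ and $\gamma^nV=V\gamma^n\subset C\Gamma$ for $n\in\Z$, we have
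\[
\exp(\R Y)\,V\subset\exp([0,1]Y)\,KC\,\Gamma .
\]
Thus Lemma~\ref{strip} applies to $X$ and $Y/a$.
\end{proof}

\begin{theorem}\label{solv}
Let $G$ be a connected solvable complex linear-algebraic group with $G/G'$ reductive.

Then $\cO(G)^\Gamma=\C$ for every Zariski-dense subgroup $\Gamma$.
\end{theorem}

\begin{proof}
We assume $(*)$ and show that $G$ is trivial. Write $G=T\ltimes U$ with $T$ a torus and $U$ unipotent. Since $G/G'$ is reductive, $U=G'$. By $(*)$, the group $\Gamma$ contains none of the algebraic groups $\exp(\C X)$ with $0\ne X\in\mathfrak u$. By the identity theorem it contains none of the groups $\exp(\R X)$ either. Hence $\Delta=\Gamma\cap U$, which is closed in the usual topology, is discrete.

Let $\Lambda$ be the additive group generated by $\log\Delta$, and $\mathfrak v$ its real span. Both are stable under $\Ad\Gamma$. By Malcev's theorem $\Lambda$ is a lattice in $\mathfrak v$, and $V=\exp\mathfrak v$ is a group with $V/\Delta$ compact. For $\gamma\in\Gamma$ the characteristic polynomial of $\Ad\gamma|_{\mathfrak v}$ therefore has integer coefficients, and by Lemma~\ref{eigen} all its roots have modulus one. There are only finitely many such polynomials of degree $\dim\mathfrak v$.

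Now $\Delta\supset\Gamma'$ is dense in $G'=U$, and $\log:U\to\mathfrak u$ is an isomorphism of varieties. So $\mathfrak v$ spans $\mathfrak u$ over $\C$, that is, $\mathfrak u$ is a quotient of the $\Gamma$-module $\mathfrak v\otimes_\R\C$. It follows that the characteristic polynomial of $\Ad g|_{\mathfrak u}$ takes only finitely many values for $g\in\Gamma$. As $\Gamma$ is dense and $G$ is connected, it is constant on $G$. Thus $T$ acts on $\mathfrak u$ unipotently, hence trivially, and $G=T\times U$.

Then $U=G'=U'$, so the nilpotent group $U$ is trivial and $G=T$. By Lemma~\ref{torus} the dense subgroup $\Gamma$ is finite. Hence $G=\{e\}$.
\end{proof}

\section{Groups with dense semisimple elements}

Case b) is the case $D=G'$ of the next theorem.

\begin{theorem}\label{ss}
Let $G$ be a connected complex linear-algebraic group with $G/G'$ reductive. Assume that the semisimple elements are dense in some member $D$ of the derived series $G\supset G'\supset G''\supset\cdots$.

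Then $\cO(G)^\Gamma=\C$ for every Zariski-dense subgroup $\Gamma$.
\end{theorem}

In \cite{W} the assumption on $D=G'$ is stated in three equivalent forms:
\begin{enumerate}
\item the semisimple elements of $D$ contain a dense open set;
\item a maximal torus $T$ of $D$ has finite index in its normalizer $N_D(T)$;
\item a maximal connected semisimple subgroup $S$ of $G$ has no zero weight on the Lie algebra of the unipotent radical $U$ of $G$.
\end{enumerate}
For completeness we check that each is equivalent to ours. The semisimple elements of $D$ form the image of the morphism $D\times T\to D$, $(g,t)\mapsto gtg^{-1}$. This image is constructible, so it is dense exactly when it contains a non-empty Zariski-open set. This settles (1).

Density is also equivalent to surjectivity of the differential at some point, which by equivariance may be taken to be $(e,t)$. The image of the differential there is $\mathfrak t+(\Ad t^{-1}-1)\mathfrak d$. It is contained in the sum of $\mathfrak t$ and the non-zero weight spaces, with equality for generic $t$. Hence density means that the zero weight space $\mathfrak d^T$ equals $\mathfrak t$. This is (2), because $\mathfrak d^T$ is the Lie algebra of $N_D(T)$. Finally, $G'=S\ltimes U$ since $G/G'$ is reductive. For $D=G'$ and $T\subset S$ we get $\mathfrak d^T=\mathfrak t\oplus\mathfrak u^T$, which settles (3).

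\begin{examples}
(a) Reductive groups satisfy the assumptions, and so does $SL_2(\C)\ltimes\C^{2n}$ for the irreducible action on $\C^{2n}$.

(b) A parabolic subgroup of a semisimple group satisfies them with $D=G$. Here the choice $D=G'$ need not work: $Sp_4(\C)$ has a parabolic subgroup $GL_2(\C)\ltimes\mathrm{Sym}^2\C^2$, for which (3) fails.
\end{examples}

The proof needs one more lemma. The choice of $\Delta$ in it follows \cite[Lemma~10]{W}, and the bound on orders is a classical argument of Schur.

\begin{lemma}\label{torsion}
Let $D$ be a connected complex linear-algebraic group, $\Gamma$ a dense subgroup and $\Omega\subset D$ a non-empty Zariski-open set. Assume that every element of $\Gamma\cap\Omega$ has finite order.

Then $D$ is solvable.
\end{lemma}

\begin{proof}
Otherwise there is a surjective morphism $\pi:D\to S$ onto a non-abelian simple algebraic group. Among the finitely generated subgroups $\Delta\subset\Gamma$ which meet $\Omega$, choose one for which $A=\pi(\overline\Delta{}^{\,0})$ has maximal dimension. Here $\overline\Delta{}^{\,0}$ is the identity component of the Zariski closure $\overline\Delta$.

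Adjoining an element $\gamma\in\Gamma$ to $\Delta$ does not change $A$. Hence $\pi(\gamma)$ normalizes $A$ and has a positive power in $A$. By density $A$ is normal in $S$. If $A$ were trivial, $\pi(\Gamma)$ would be a torsion group. By the Jordan--Schur theorem the connected group $S$ would then have a dense abelian subgroup, which is impossible. Thus $A=S$.

Embed $D$ in $GL_n(\C)$. The matrix entries of $\Delta$ lie in a finite extension, of degree $d$ say, of a purely transcendental extension $E$ of $\Q$. The eigenvalues of elements of $\Delta$ have degree at most $nd$ over $E$. A root of unity has the same degree over $E$ as over $\Q$, so only finitely many roots of unity occur among these eigenvalues. Hence there is an $m\ge1$ with $\delta^m=e$ for all $\delta\in\Delta$ of finite order.

Let $Z$ be a component of $\overline\Delta$ which meets $\Omega$. Then $\Delta\cap\Omega\cap Z$ is dense in $Z$. So the identity $g^m=e$ holds on $Z$, and therefore on $\pi(Z)$. But $\pi(Z)$ is a coset of $A$, hence all of $S$, and $S$ contains a copy of $\C^*$. This is a contradiction.
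\end{proof}

\begin{proof}[Proof of Theorem~\ref{ss}]
Assume $(*)$. The group $\Gamma\cap D$ is dense in $D$, because it contains the corresponding member of the derived series of $\Gamma$. Let $\Omega\subset D$ be a non-empty Zariski-open set of semisimple elements. Every element of $\Gamma\cap\Omega$ lies in a torus, so it has finite order by Lemma~\ref{torus}. By Lemma~\ref{torsion} the group $D$ is solvable. Hence $G$ is solvable, and Theorem~\ref{solv} applies.
\end{proof}

\end{document}
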